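\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\X}{{\cal X}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf The size and the limit law of the largest component in subcritical inhomogeneous random graphs with an arbitrary kernel.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Turova proved, for countably many types and under several conditions on the kernel $\kappa$, that the largest component of an inhomogeneous random graph, divided by $\log n$, converges to $1/\log r_\kappa$. Here $r_\kappa$ is the radius of convergence of the generating function of a total progeny. For independent types we prove this for every measurable kernel on every probability space. Whenever $r_\kappa>1$ we also show that the fluctuations are bounded and follow a discrete Gumbel law. Both results extend to a class of vertex spaces which contains the one treated by Turova. We also disprove her conjecture on negative solutions of the survival equation.
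\end{abstract}

\section{Introduction.}

\subsection{The model and earlier results.}

Let $(S,\mu)$ be a probability space. A {\it kernel} is a symmetric measurable function $\kappa:S\times S\to[0,\infty)$ which is not a.e.\ zero. Give the vertices $1,\dots,n$ types $x_1,\dots,x_n\in S$, and join each pair independently with probability
\[p(x_i,x_j)=\min\{\kappa(x_i,x_j)/n,1\}.\]
If the types are independent with law $\mu$, we call the graph $G(n,\kappa)$. We write $G^{\cal V}(n,\kappa)$ when they come from a {\it vertex space} of Bollob\'as, Janson and Riordan \cite{BJR}. This means that $S$ is a separable metric space and $\#\{i:x_i\in A\}/n\stackrel{P}{\to}\mu(A)$ for every $\mu$-continuity set $A$. In that case, and only then, we assume that $\kappa$ is continuous a.e. Let $C_j(G)$ be the size of the $j$-th largest component of $G$, and put
\[T_\kappa[f](x)=\int\kappa(x,y)f(y)\,d\mu(y),\qquad \lambda=T_\kappa[1],\qquad \psi(x)=\|\kappa(x,\cdot)\|_2 .\]
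We write $\|T_\kappa\|$ for the norm on $L^2(\mu)$.

In the branching process $B_\kappa(x)$ the root has type $x$, and the children of a particle of type $y$ form a Poisson process with intensity $\kappa(y,\cdot)\,d\mu$. Its total progeny is $\X(x)$. We write $B_\kappa$ and $\X$ when the type of the root has law $\mu$, and set
\[r_\kappa=\sup\{z\ge1:\ \EE z^{\X}<\infty\}.\]

For a constant kernel $c<1$ one has $\log r_\kappa=c-1-\log c$, and the behaviour of $C_1$ goes back to Erd\H{o}s and R\'enyi \cite{ER}. For bounded kernels with $\|T_\kappa\|<1$, the bound $C_1=O(\log n)$ is in \cite{BJR}. Turova found the constant, first for rank 1 kernels \cite{T1} and then more generally \cite{T}. (We quote \cite{T} from its arXiv version.) Theorem 1.3 of \cite{T} states that $C_1(G^{\cal V}(n,\kappa))/\log n\stackrel{P}{\to}1/\log r_\kappa$ under the following four conditions.
\begin{itemize}
\item[(T1)] $S\subseteq\{1,2,\dots\}$, and for all $\eps,q>0$, with probability tending to one,
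$\#\{i:x_i=x\}\le n(1+\eps e^{q\lambda(x)})\mu(x)$ for all $x\in S$.
\item[(T2)] $\inf\kappa>0$.
\item[(T3)] $\int e^{a\psi}d\mu<\infty$ for some $a>0$.
\item[(T4)] Either $\kappa$ is bounded, or it is non-decreasing in each argument and $\kappa(x,y)\le c\lambda(x)\lambda(y)$ for some constant $c$.
\end{itemize}
It is suggested in \cite{T} that the result should hold much more generally. We know of no later work which removes these conditions. The related results in \cite{J,HKV,Le} concern finitely many types, and those in \cite{HS2} concern the critical window. For power law degrees the largest subcritical component has polynomial size \cite{Ja,MS}.

\subsection{Results.}

\begin{theo}\label{A}
For every probability space $(S,\mu)$ and every kernel $\kappa$,
\begin{equation}\label{lln}
\frac{C_1(G(n,\kappa))}{\log n}\stackrel{P}{\longrightarrow}\frac1{\log r_\kappa},
\end{equation}
where the limit is $\infty$ if $r_\kappa=1$.
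\end{theo}

Whenever the limit is finite, the fluctuations have a law which depends on $r_\kappa$ alone.

\begin{theo}\label{B}
Let $\kappa$ be any kernel with $r_\kappa>1$. There are real numbers $a_n\sim\log n/\log r_\kappa$ such that, for every fixed $j\ge1$,
\begin{equation}\label{law}
\sup_{k\in\mathbb Z}\Big|\PP\{C_j(G(n,\kappa))<k\}-\PP\{Po(r_\kappa^{\,a_n-k})<j\}\Big|\to0 .
\end{equation}
In particular $\PP\{C_1<k\}=\exp(-r_\kappa^{\,a_n-k})+o(1)$, and $C_1-a_n$ is tight.
\end{theo}

For bounded kernels the centering is explicit. Call $\kappa$ {\it irreducible} if there is no set $A$ with $0<\mu(A)<1$ such that $\kappa=0$ a.e.\ on $A\times(S\setminus A)$.

\begin{theo}\label{C}
Let $\kappa$ be bounded and irreducible, with $\|T_\kappa\|<1$. Put $r=r_\kappa$ and $h(x)=\EE r^{\X(x)}$. The equation $\phi=T_\kappa[h\phi]$ has a bounded positive solution, unique up to a factor, and (\ref{law}) holds with
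\[a_n=\log_rn-\frac52\log_r\log_rn+\log_r\frac{\beta r}{r-1},\qquad
\beta^2=\frac{(\int h\phi\,d\mu)^3}{2\pi\int h\phi^3d\mu}.\]
\end{theo}

Now consider a vertex space. Let $r_n$ be the value of $r$ for the kernel $\kappa(x_i,x_j){\bf 1}_{i\ne j}$ on $\{1,\dots,n\}$ with the uniform measure; put $r_n=\infty$ if this function vanishes. We use the condition
\begin{equation}\label{R}
\PP\{r_n>z\}\to1\quad\mbox{for every }z<r_\kappa .
\end{equation}

\begin{theo}\label{D}
The following statements hold for $G^{\cal V}(n,\kappa)$.

(i) $\PP\{C_1>t\log n\}\to1$ for every $t<1/\log r_\kappa$. In particular, (\ref{lln}) holds if $r_\kappa=1$.

(ii) If $r_\kappa>1$ and (\ref{R}) holds, then (\ref{lln}) holds. Suppose in addition that $\max_{i\ne j}\kappa(x_i,x_j)/n\stackrel{P}{\to}0$. Then (\ref{law}) holds in probability for the conditional law given the types, where $a_n$ is a function of the types and $a_n/\log n\stackrel{P}{\to}1/\log r_\kappa$.

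(iii) If $r_\kappa>1$, then (\ref{R}) follows from (T1) alone, and also from the boundedness of $\kappa$ alone.
\end{theo}

\begin{prop}\label{E}
If $r_\kappa>1$, then $\|T_\kappa\|\le1/r_\kappa$. Conversely, $\|T_\kappa\|<1$ and (T3) imply $r_\kappa>1$.
\end{prop}

Thus (T2)--(T4) can be deleted from Turova's limit theorem, and her criterion ``$r_\kappa>1$ if and only if $\|T_\kappa\|<1$'' needs only (T3). Under (T1)--(T4) one has $\max\kappa(x_i,x_j)=O(\log^2n)$ with probability tending to one \cite[proof of Proposition 3.1]{T}. So the limit law holds throughout her subcritical setting.

\begin{rem}
Some condition on a vertex space is necessary. Take $S=[0,1]$ with Lebesgue measure, $x_1=0$, and $x_i=i/n$ for $i\ge2$. Let $\kappa(0,y)=\kappa(y,0)=y^{-2}$ for $y>0$, and $\kappa=1/2$ elsewhere. This kernel is graphical in the sense of \cite{BJR} and $r_\kappa>1$, but vertex 1 has degree at least $\sqrt n-2$. We do not claim that (\ref{R}) itself is necessary.
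\end{rem}

\begin{rem}
In general $a_n$ is not determined by the law of $\X$. Let $\kappa(x,y)=f(x-y)$ on $\mathbb R/\mathbb Z$, with $f$ even and $\int f=c<1$. Then $\X$ has the same law as for the constant kernel $c$, although (T3) fails when $f\notin L^2$. The graph depends only on $\min(f,n)$. Hence (\ref{up}) below gives
\[a_n\le\frac{\log n}{c_n-1-\log c_n}+O(1),\qquad c_n=\int\min(f,n).\]
Since $c_n$ can increase to $c$ arbitrarily slowly, there is no general rate of convergence in (\ref{lln}).
\end{rem}

\begin{rem}
Conjecture 1.1 of \cite{T} asserts that, under (T2), $r_\kappa>1$ if and only if $f=1-e^{-T_\kappa[f]}$ has a finite solution $f<0$. This is false. Take $S=\{1,2,\dots\}$, $\mu(x)$ proportional to $x^{-3}e^{-x}$, and $\kappa(x,y)=\eps xy$. For small $\eps$, Proposition \ref{E} gives $r_\kappa>1$. A finite negative solution has the form $1-e^{sx}$ with
\[0<s=\eps\sum_yy(e^{sy}-1)\mu(y)<\infty .\]
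Finiteness forces $s\le1$. Convexity then gives $1\le\eps\sum_yy(e^y-1)\mu(y)$, which fails for small $\eps$.
\end{rem}

The proofs rest on two facts which need only the symmetry of $\kappa$. First, $\EE z^\X$ is either infinite or at most $e^2z$. Second, the expected numbers of components of sizes $k+1$ and $k$ have ratio close to $1/r_\kappa$; we prove this by adding and deleting leaves. Obtaining a ratio limit by local modifications is an idea of Kesten \cite{K}, developed for lattice clusters by Madras \cite{Ma}. The passage from a ratio limit to a Gumbel law was made for lattice percolation in \cite{HR,HK}.

\section{The total progeny of the branching process.}

We drop the subscript $\kappa$ from $T_\kappa$ and $r_\kappa$. For $z>1$ put
\[h_z(x)=\EE z^{\X(x)},\qquad H(z)=\int h_z\,d\mu,\qquad\Phi_z[f]=ze^{T[f-1]} .\]
The iterate $\Phi_z^{m+1}[1]$ is the generating function of the number of particles in generations $0,\dots,m$, so it increases to $h_z$. Therefore, as in \cite[Section 2]{T},
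\begin{equation}\label{min}
h_z=\Phi_z[h_z],\qquad\mbox{and}\quad h_z\le g\ \mbox{ whenever }g\ge1,\ \Phi_z[g]\le g .
\end{equation}
For a function $F\ge0$ of rooted trees with types, the Poisson offspring law gives
\begin{equation}\label{tree}
\EE[F(B_\kappa);\X=k]=\frac1{k!}\sum_\tau\sum_{i=1}^k\int F(\tau,x,i)\prod_{uv\in\tau}\kappa(x_u,x_v)\prod_{u=1}^ke^{-\lambda(x_u)}\,d\mu^k(x).
\end{equation}
Here $\tau$ runs over the trees on $\{1,\dots,k\}$ and $i$ is the root. In particular, given the finite unrooted tree, the root is uniform. These facts are standard; see also \cite{HS1}.

\begin{lem}\label{tilt}
Let $z>1$ and $H(z)<\infty$. Under $d\widetilde\PP=z^\X d\PP/H(z)$, the tree $B_\kappa$ is an a.s.\ finite Poisson branching process with root law $h_z\,d\mu/H(z)$ and offspring intensity $\kappa(x,y)h_z(y)\,d\mu(y)$. Moreover,
\begin{equation}\label{apriori}
\int h_zT[h_z]\,d\mu\le2H(z),\qquad H(z)\le e^2z .
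\end{equation}
\end{lem}

\begin{proof}
By (\ref{min}), $ze^{-\lambda}=h_ze^{-T[h_z]}$ a.e. Substituting this into (\ref{tree}) shows that $\widetilde\PP$ agrees on finite trees with the law of the stated process. Since $\widetilde\PP$ gives the finite trees mass one, the two laws coincide.

Under $\widetilde\PP$ the root is still uniform, and a finite tree has average degree less than 2. The mean degree of the root is $\int h_zT[h_z]d\mu/H(z)$, which gives the first inequality. By Jensen's inequality,
\[H(z)\log\frac{H(z)}z\le\int h_z\log\frac{h_z}z\,d\mu=\int h_zT[h_z-1]\,d\mu\le2H(z).\qedhere\]
\end{proof}

\begin{cor}\label{cont}
(a) We have $r<\infty$. If $r>1$, then $H(r)\le e^2r$.

(b) If $\kappa_m\uparrow\kappa$ a.e., then $r_{\kappa_m}\downarrow r_\kappa$.

(c) If $1\le c<r_\kappa$, then $r_{c\kappa}\ge r_\kappa/c$.
\end{cor}

\begin{proof}
(a) Use (\ref{apriori}), the bound $H(z)\ge z^2\PP\{\X\ge2\}$, and monotone convergence.

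(b) By thinning, couple the processes so that their progenies $\X_m$ increase to $\X$. Then $r_{\kappa_m}$ decreases to some $\bar r\ge r_\kappa$. If $1<z<\bar r$, then $\EE z^{\X_m}\le e^2z$ for all $m$. Hence $\EE z^\X<\infty$ and $z\le r_\kappa$.

(c) As in \cite[Lemma 3.1]{T}, apply (\ref{min}) to $c\kappa$ with $z=r/c$ and $g=h_r/c$.
\end{proof}

For the rest of this section $r>1$. We write $h=h_r$, and $\widetilde\PP$ refers to $z=r$.

\begin{lem}\label{tail}
$\PP\{\X\ge k\}=r^{-k+o(k)}$ as $k\to\infty$.
\end{lem}

\begin{proof}
The upper bound is Markov's inequality. For $k\ge1$ put $F_k(x)=\PP\{\X(x)=k\}$ and $s_k=\PP\{\X=k+1\}$. A tree with $k+1$ vertices has at least two vertices of degree one, and the root is uniform. Hence
\[\int e^{-\lambda}T[F_k]\,d\mu=\PP\{\X=k+1,\mbox{ the root has one child}\}\ge s_k/k .\]
Let the root have exactly $m$ children, each with progeny $k$. By Jensen's inequality,
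\[s_{mk}\ge\frac1{m!}\int e^{-\lambda}(T[F_k])^md\mu\ge\frac1{m!}\Big(\frac{s_k}k\Big)^m .\]
So $u_k=s_k/(8k^2)$ satisfies $u_{2k}\ge u_k^2$ and $s_{mk}\ge u_k^m/m!$.

Fix $z>r$. Since $\limsup u_k^{1/k}=1/r$, there is $k_0$ with $u_{k_0}\ge z^{-k_0}$. Then $s_{m\ell}\ge z^{-m\ell}/m!$ for all $m$ and all $\ell$ of the form $2^ik_0$. Fix an integer $M$. For large $k$ choose such an $\ell$ with $M\le k/\ell<2M$, and take $m=\lceil k/\ell\rceil$. This gives
$\PP\{\X\ge k\}\ge z^{-(1+1/M)k}/(2M)!$. Now let $k\to\infty$, then $M\to\infty$ and $z\downarrow r$.
\end{proof}

We identify a vertex with its type when it is the argument of a function on $S$. For a finite graph $C$ with types, put
\[W(C)=r\sum_{x\in C}T[e^{-\lambda}](x).\]
For a rooted tree, let $N$ be the number of vertices without children.

\begin{lem}\label{leaf}
Let $0<\eps\le1/2$. Let ${\cal E}_k$ be the set of rooted trees with $k$ vertices for which $N\le k/4$ or $|N-W|>\eps k$. Then
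\[\PP\{B_\kappa\in{\cal E}_k\}\le9H(r)\,r^{-k}e^{-\eps^2k/32}.\]
\end{lem}

\begin{proof}
It suffices to show that $\widetilde\PP\{B_\kappa\in{\cal E}_k\}\le9e^{-\eps^2k/32}$. Work under $\widetilde\PP$, and reveal the children of one particle at a time.

Each particle has exactly one child with conditional probability at most $1/e$. If $\X=k$ and $N\le k/4$, then at least $k/2$ particles have exactly one child. By Azuma's inequality this has probability at most $e^{-(1/2-1/e)^2k/2}\le e^{-\eps^2k/32}$.

A particle of type $x$ has no children with probability $\chi(x)=e^{-T[h](x)}=re^{-\lambda(x)}/h(x)$. Let $A$ be the sum of $\chi$ over all particles. Azuma's inequality gives
\[\widetilde\PP\{\X=k,\ |N-A|>\eps k/2\}\le2e^{-\eps^2k/8}.\]
For $|a|\le1$ we have $e^{a\chi}-1\le(a+a^2)\chi$. So, for a particle of type $x$,
\[\widetilde\EE\exp\Big(a\sum_{y\ \rm child}\chi(y)\Big)=e^{T[h(e^{a\chi}-1)](x)}\le e^{(a+a^2)rT[e^{-\lambda}](x)} .\]
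The corresponding product is a supermartingale. The root adds at most 1 to $A$, and therefore
\[\widetilde\EE\big[e^{aA-(a+a^2)W};\X=k\big]\le e .\]
On $\{\X=k\}$ we have $A\le k$. If $A-W>\eps k/2$, then for $a=\eps/8$ the exponent is at least $3\eps^2k/64$. If $W-A>\eps k/2$, then for $a=-\eps/8$ it equals $(|a|-a^2)(W-A)-a^2A\ge5\eps^2k/128$. Each of these two events thus has probability at most $e^{1-\eps^2k/32}$. Adding the four bounds proves the lemma.
\end{proof}

The next lemma is needed only for Theorem \ref{C}. It follows the usual square root analysis of tree equations \cite[Chapter VII]{FS}. For continuous kernels near criticality, such an analysis is carried out in \cite{HS2}.

\begin{lem}\label{local}
If $\kappa$ is bounded and irreducible and $r>1$, then $\phi$ exists as stated in Theorem \ref{C}, and $\PP\{\X=k\}\sim\beta k^{-3/2}r^{-k}$.
\end{lem}

\begin{proof}
The operator $T$ maps $L^1$ boundedly into $L^\infty$ and is compact on $L^2$. Since $H(r)<\infty$, the map $z\mapsto h_z\in L^1$ is continuous on the complex disc $|z|\le r$ and analytic inside it. The equation $h_z=\Phi_z[h_z]$ persists there, so the same is true with values in $L^\infty$.

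Put $L_z[f]=T[h_zf]$. If $I-L_z$ is invertible on $L^2$, then it is invertible on $L^\infty$. In that case the implicit function theorem, applied to $v=T[ze^v-1]$, continues $H$ analytically across $z$.

The operator $L=L_r$ is compact and self-adjoint on $L^2(h\,d\mu)$. For $1<z<r$ the positive function $v=zh_z'/h_z$ satisfies $v=1+L_z[v]$. Schur's test gives $\|h_z^{1/2}Th_z^{1/2}\|\le1$, and letting $z\uparrow r$ we get $\|L\|\le1$. By Pringsheim's theorem $r$ is a singularity of $H$, so $\|L\|=1$. By irreducibility and the Perron--Frobenius theorem \cite[Lemma 5.15]{BJR}, 1 is a simple eigenvalue of $L$ with a positive eigenfunction $\phi$. It is bounded because $\phi=T[h\phi]$.

Let $|z|=r$ and $z\ne r$. For a.e.\ $x$, the variable $\X(x)$ takes both values 1 and 2 with positive probability, so $|h_z|<h$ a.e. The compact operator $|h_z|^{1/2}T|h_z|^{1/2}$ attains its norm, which is therefore less than 1. This norm bounds the spectral radius of $L_z$. Hence $r$ is the only singularity of $H$ on the circle.

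Near $r$ write $z=re^{-s}$ and $h_z=he^u$. Decompose $u=t\phi+v$, with $v$ orthogonal to $\phi$ in $L^2(h\,d\mu)$. The equation becomes
\[(I-L)v=-s+L[e^u-1-u].\]
Its projection orthogonal to $\phi$ determines $v\in L^\infty$ as an analytic function of $(s,t)$ near zero, with $v=O(|s|+|t|^2)$. Put $\alpha_i=\int h\phi^i\,d\mu$. The projection on $\phi$ is
\[0=-\alpha_1s+\tfrac12\alpha_3t^2+O(|s|^2+|st|+|t|^3).\]
So $s$ is analytic in $t$, with $s=\alpha_3t^2/(2\alpha_1)+O(t^3)$. Consequently $t$ is an analytic function of $\sqrt s$, and $t=-\sqrt{2\alpha_1s/\alpha_3}+O(s)$; the sign is fixed by $u\le0$ for $s>0$. Thus, near $r$, $H$ is an analytic function of $\sqrt{1-z/r}$, and
\[H(z)=H(r)-\sqrt{2\alpha_1^3/\alpha_3}\,\sqrt{1-z/r}+O(1-z/r).\]
The transfer theorem \cite[Theorem VI.4]{FS} gives the asymptotics.
\end{proof}

\section{Proofs of the main results.}

\subsection{Proof of Proposition \ref{E}.}

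If $r>1$, then $h=re^{T[h-1]}\ge r(1+T[h-1])$. So $T[h-1]\le(h-1)/r$, and Schur's test gives $\|T\|\le1/r$.

Conversely, assume $\|T\|<1$ and (T3), and put $v=\sum_{i\ge0}T^i[1+\psi]\in L^2$. Then $v=1+\psi+T[v]$ and $T[v]\le\psi\|v\|_2$, so $v$ is at most a constant times $1+\psi$. By (T3), for small $t>0$,
\[\|e^{tv}-1-tv\|_2=O(t^2)\le t .\]
The Cauchy--Schwarz inequality now gives $T[e^{tv}-1]\le tT[v]+t\psi=tv-t$. By (\ref{min}), $h_z\le e^{tv}\in L^1$ for $z=e^t$. \hfill$\Box$

\subsection{Proof of Theorem \ref{B}.}

Throughout this subsection $r>1$.

\subsubsection{The Poisson graph.}

For real $n>0$, let $\Gamma_n$ be the graph with $Po(n)$ vertices, independent types of law $\mu$, and edge probabilities $p(x,y)$. For a finite graph $C$ with types, put
\[q_C(y)=\prod_{x\in C}(1-p(x,y)),\quad V(C)=n\int(1-q_C)\,d\mu,\quad D(C)=\sum_{x\in C}\lambda(x)-V(C)\ge0 .\]
Let $\nu$ be the intensity measure of the components of $\Gamma_n$, viewed as graphs with types. Mecke's formula \cite[Theorem 4.4]{LP} gives
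\begin{equation}\label{nu}
\int F\,d\nu=\sum_{j\ge1}\frac{n^j}{j!}\int\EE[F(G_x);\ G_x\mbox{ connected}]\,e^{-V(G_x)}\,d\mu^j(x),
\end{equation}
where $G_x$ is the random graph on the types $x_1,\dots,x_j$.

Let $Z_k$ be the number of components with at least $k$ vertices, and $Y_k$ the number of vertices in them. Put
\[m_j=\nu\{|C|=j\},\qquad\Lambda_k=\EE Z_k=\sum_{j\ge k}m_j .\]
Add to $\Gamma_n$ a vertex $o$ whose type has law $\mu$. Its component $C_o$ has law $|C|\,d\nu(C)/n$. Let ${\cal T}$ be the breadth-first search tree of $C_o$ from $o$. A vertex of a connected graph is {\it non-cut} if its removal leaves the graph connected.

\begin{lem}\label{prop}
(a) For every set ${\cal E}$ of finite rooted trees with types,
\[\EE\big[r^{|C_o|}e^{(r-1)D(C_o)/2}\big]\le H(r),\qquad
\EE\big[e^{-D(C_o)};{\cal T}\in{\cal E}\big]\le\PP\{B_\kappa\in{\cal E}\}.\]
Given that $o$ has type $x$, the size $|C_o|$ is stochastically dominated by $\X(x)$.

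(b) There are measures $\theta_C$ on the pairs $(C',v)$ with $C'$ connected and $C'-v=C$, and numbers $d(C',v)\ge0$, with the following properties. For all $j\ge1$, $F\ge0$ and $\eps>0$,
\begin{gather}
\int_{|C'|=j+1}\ \sum_{v\ \text{\rm non-cut}}F(C',v)\,d\nu(C')=\int_{|C|=j}\int F\,d\theta_C\,d\nu(C),\label{b1}\\
\theta_C\{\deg v=1\}\ge W(C)/r-2D(C),\label{b2}\\
\theta_C\{d\le\eps\}\le e^{2\eps}W(C)/r,\qquad\sum_{v\in C'}d(C',v)\le2D(C').\label{b3}
\end{gather}
\end{lem}

\begin{proof}
(a) Suppose that the search has processed a set $U$ and now processes $v$. The children of $v$ form a Poisson process with intensity $np(v,y)q_U(y)\,d\mu(y)\le\kappa(v,y)\,d\mu(y)$. Give $v$ extra children with the complementary intensity, and let each of them start an independent branching process. The result is a copy of $B_\kappa$ containing ${\cal T}$.

The terms $p(v,y)q_U(y)$ telescope to $1-q_{C_o}(y)$. So, given ${\cal T}$, the number $\xi$ of extra children is Poisson with mean $D(C_o)$. Now use $\X\ge|C_o|+\xi$, and the fact that $B_\kappa={\cal T}$ when $\xi=0$.

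(b) Put $\lambda_C(y)=n\int p(y,u)q_C(u)\,d\mu(u)\le\lambda(y)$. This is the increase in $V$ when a vertex of type $y$ is added to $C$. To define $\theta_C$, choose the type $y$ of $v$ according to $ne^{-\lambda_C(y)}d\mu(y)$, join $v$ to $C$ by independent edges with probabilities $p(x,y)$, and discard the outcomes with no edge. Then (\ref{b1}) follows from (\ref{nu}).

Let $b_C(y)$ be the probability of exactly one edge. An integer variable $\zeta\ge0$ satisfies $\PP\{\zeta=1\}\ge2\PP\{\zeta\ge1\}-\EE\zeta$. Therefore
\[0\le\sum_{x\in C}\kappa(x,y)-nb_C(y)\le2\Big(\sum_{x\in C}\kappa(x,y)-n(1-q_C(y))\Big),\]
and the right side integrates to $2D(C)$. Since $\theta_C\{\deg v=1\}\ge\int ne^{-\lambda}b_C\,d\mu$, we get (\ref{b2}).

Put $d(C',v)=\lambda(v)-\lambda_{C'-v}(v)$. Then $\theta_C\{d\le\eps\}\le e^\eps\int ne^{-\lambda}(1-q_C)\,d\mu\le e^\eps W(C)/r$. Finally, $\sum_v\lambda_{C'-v}(v)=n\int b_{C'}\,d\mu$, so the last display also gives $\sum_vd(C',v)\le2D(C')$.
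\end{proof}

Part (a) and Corollary \ref{cont} give, for all $n$ and $k$,
\begin{equation}\label{up}
\Lambda_k\le\EE Y_k=n\PP\{|C_o|\ge k\}\le e^2nr^{1-k}.
\end{equation}

\subsubsection{The expected number of large components.}

\begin{lem}\label{ratio}
For every $\delta>0$ there are $c,K>0$ such that, for all $n$ and all $k\ge K$,
\[|r\Lambda_{k+1}-\Lambda_k|\le\delta\Lambda_k+Knr^{-k}e^{-ck}.\]
The constants depend only on $\delta$ and on a compact subset of $(1,\infty)$ containing $r$.
\end{lem}

\begin{proof}
Fix $\eps\le1/20$ with $10r\eps^2<1$, and let $j\ge2/\eps$. Let $\ell(C)$ be the number of vertices of degree one in $C$. Call a connected graph $C$ with $j$ vertices {\it regular} if it has at least $W(C)-\eps j$ non-cut vertices and
\[D(C)\le\eps^2j,\qquad W(C)\ge j/5,\qquad\ell(C)\le W(C)+\eps j+1 .\]

Vertices without children in ${\cal T}$ are non-cut in $C_o$. Vertices of degree one, other than $o$, have no children. So a component $C_o$ of size $j$ is regular if $D(C_o)\le\eta j$, where $\eta=\eps^2/64$, and ${\cal T}\notin{\cal E}_j$. By Lemmas \ref{prop}(a) and \ref{leaf},
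\[\PP\{|C_o|=j,\ C_o\mbox{ not regular}\}\le H(r)r^{-j}\big(e^{-(r-1)\eta j/2}+9e^{\eta j-2\eta j}\big).\]
Hence the non-regular graphs of size $j$ have $\nu$-mass at most $e_j=10e^2nr^{1-j}e^{-cj}$, where $c=\eta\min\{1,(r-1)/2\}$.

{\it The lower bound.} In (\ref{b1}) take $F=1/\ell(C')$ if $\deg v=1$, and $F=0$ otherwise. The left side is at most $m_{j+1}$. When $\deg v=1$ we have $\ell(C')\le\ell(C)+1$. So (\ref{b2}) gives
\[m_{j+1}\ge\int_{|C|=j,\ C\text{ regular}}\frac{W/r-2D}{W+\eps j+2}\,d\nu\ge\frac{1-10r\eps^2}{r(1+10\eps)}\,(m_j-e_j).\]

{\it The upper bound.} Call $v$ {\it removable} if it is non-cut and $d(C',v)\le\eps$. Let $R(C')$ be the number of removable vertices. If $C'$ is regular of size $j+1$, then (\ref{b3}) shows that at most $2\eps(j+1)$ vertices have $d>\eps$. Hence, for any vertex $v$,
\[R(C')\ge W(C')-3\eps(j+1)\ge(1-15\eps)W(C')\ge(1-15\eps)W(C'-v).\]
In (\ref{b1}) take $F=1/R(C')$ if $C'$ is regular and $v$ is removable, and $F=0$ otherwise. The left side is at least $m_{j+1}-e_{j+1}$. By (\ref{b3}) the inner integral on the right is at most $e^{2\eps}/(r(1-15\eps))$; it vanishes if $W(C)=0$. Thus
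\[m_{j+1}\le\frac{e^{2\eps}}{r(1-15\eps)}\,m_j+e_{j+1}.\]
Choose $\eps$ small, and sum both bounds over $j\ge k$.
\end{proof}

\begin{lem}\label{rate}
If $k=k(n)\to\infty$ and $k=O(\log n)$, then $\EE Y_k$ and $\Lambda_k$ both equal $nr^{-k+o(k)}$, and $\Lambda_{k+1}/\Lambda_k\to1/r$.
\end{lem}

\begin{proof}
Suppose first that $\kappa\le M$, and let $j\le\sqrt n$. For $|C|=j$, Bonferroni's inequality gives $D(C)\le M^2j^2/n$. The probability that $G_x$ is connected lies between $(1-M/n)^{j^2}\sum_\tau\prod_\tau p$ and $\sum_\tau\prod_\tau p$, where $\tau$ runs over the spanning trees. Comparing (\ref{nu}) with (\ref{tree}), we get
\begin{equation}\label{bdd}
jm_j=(1+O(j^2/n))\,n\,\PP\{\X=j\}.
\end{equation}
By Lemma \ref{tail}, $\EE Y_k\ge(1-o(1))\,n\PP\{k\le\X<2k\}=nr^{-k+o(k)}$.

For a general kernel, $\EE Y_k$ is at least its value for $\min(\kappa,M)$. Letting $M\to\infty$ and using Corollary \ref{cont}(b), we get the same lower bound. The estimates for $\EE Y_k$ and $\Lambda_k$ now follow from (\ref{up}) and
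\begin{equation}\label{YL}
\Lambda_k\ge(\EE Y_k-\EE Y_{2k})/(2k).
\end{equation}
So the last term in Lemma \ref{ratio} is $o(\Lambda_k)$, which gives the ratio limit.
\end{proof}

\subsubsection{Poisson approximation.}

We use the Stein--Chen method. For $\Lambda>0$ and $A\subseteq\{0,1,\dots\}$ there is a function $f$ with $|f|\le1$ and $\Lambda f(i+1)-if(i)={\bf 1}_A(i)-\PP\{Po(\Lambda)\in A\}$ \cite[Lemma 1.1.1]{BHJ}. Hence
\begin{equation}\label{stein}
d_{TV}(Z_k,Po(\Lambda_k))\le\sup_{|f|\le1}\big|\Lambda_k\EE f(Z_k+1)-\EE[Z_kf(Z_k)]\big| .
\end{equation}

\begin{lem}\label{poi}
$d_{TV}(Z_k,Po(\Lambda_k))\le4H(r)\,nr^{-2k}$.
\end{lem}

\begin{proof}
Obtain $\Gamma_n^C$ from $\Gamma_n$ by deleting each vertex $y$ independently with probability $1-q_C(y)$. By Mecke's formula,
\[\EE[Z_kf(Z_k)]=\int_{|C|\ge k}\EE f\big(1+Z_k(\Gamma_n^C)\big)\,d\nu(C).\]
Let $\pi(y)$ be the probability that $|C_o|\ge k$ when $o$ has type $y$. Then $\pi\le r^{-k}h$ by Lemma \ref{prop}(a).

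We have $Z_k(\Gamma_n^C)=Z_k(\Gamma_n)$ unless a deleted vertex lies in a component of $\Gamma_n$ of size at least $k$. This has probability at most $n\int(1-q_C)\pi\,d\mu\le\sum_{x\in C}T[\pi](x)$. So the right side of (\ref{stein}) is at most
\[2\int_{|C|\ge k}\sum_{x\in C}T[\pi](x)\,d\nu(C)=2n\int\pi\,T[\pi]\,d\mu\le2nr^{-2k}\int h\,T[h]\,d\mu .\]
Apply (\ref{apriori}).
\end{proof}

\subsubsection{Completion of the proof.}\label{end}

Let $k_n$ be the largest $k$ with $\Lambda_k\ge1$, and put $a_n=k_n+\log_r\Lambda_{k_n}$. By Lemma \ref{rate}, $k_n\sim\log_rn$, the difference $a_n-k_n$ is bounded, and $\Lambda_k\sim r^{a_n-k}$ whenever $k=k_n+O(1)$. Since $\{C_j<k\}=\{Z_k<j\}$, Lemma \ref{poi} gives (\ref{law}) for $\Gamma_n$ and for these $k$. Both probabilities in (\ref{law}) are monotone in $k$, and the second is close to 0 or 1 when $|k-k_n|$ is large. So the convergence is uniform in $k$.

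It remains to show that, for $k=k_n+O(1)$, the graphs $\Gamma_n$ and $G(n,\kappa)$ can be coupled to have the same $Z_k$ with probability tending to one. Take an infinite sequence of independent types, with edge probabilities $p(x,y)$. Let $G_m$ be the graph on the first $m$ vertices. Then $G_n=G(n,\kappa)$, and $G_{N_*}=\Gamma_n$ for an independent $Po(n)$ variable $N_*$.

Fix $t>0$ and put $n_\pm=\lfloor n\pm t\sqrt n\rfloor$. The probability $\PP\{N_*\ge n_+\}$ stays bounded away from zero. So a given vertex of $G_{n_+}$ lies in a component of size at least $k$ with probability $O(\PP\{|C_o|\ge k\})=O(r^{-k})$. Hence, with probability $1-O(\sqrt n\,r^{-k})=1-o(1)$, no vertex with index in $(n_-,n_+]$ lies in such a component. On this event $Z_k(G_m)$ is the same for all $m\in[n_-,n_+]$. Finally, $\PP\{N_*\notin[n_-,n_+]\}\le t^{-2}+o(1)$, and $t$ is arbitrary. \hfill$\Box$

\subsection{Proof of Theorem \ref{A}.}

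The following argument applies to both $G(n,\kappa)$ and $\Gamma_n$. If $r_\kappa>1$, the statement follows from (\ref{law}). Let $r_\kappa=1$. By monotonicity it suffices to find kernels $\kappa'\le\kappa$ with $r_{\kappa'}>1$ arbitrarily close to 1.

Put $\kappa_M=\min(\kappa,M)$. If $r_{\kappa_M}>1$ for all $M$, these kernels will do, by Corollary \ref{cont}(b). Otherwise fix $M$ with $r_{\kappa_M}=1$. Bounded kernels satisfy (T3), so Proposition \ref{E} shows that $r_{c\kappa_M}>1$ exactly when $c<c_0:=1/\|T_{\kappa_M}\|$. In particular $c_0\le1$. By Corollary \ref{cont}(b), $r_{c\kappa_M}\downarrow1$ as $c\uparrow c_0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{C}.}

Proposition \ref{E} gives $r>1$. For $k\sim\log_rn$, (\ref{up}), (\ref{bdd}) and Lemma \ref{local} yield
\[\Lambda_k=\sum_{k\le j<2k}m_j+O(nr^{-2k})\sim\frac{\beta r}{r-1}\,n\,(\log_rn)^{-5/2}r^{-k}.\]
So the stated $a_n$ differs by $o(1)$ from the one in Section \ref{end}. \hfill$\Box$

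\subsection{Proof of Theorem \ref{D}.}

By \cite[Lemma 7.1]{BJR} there are nested finite partitions of $S$ into $\mu$-continuity sets such that, for a.e.\ $x$, the diameter of the cell containing $x$ tends to zero. Let $\kappa_m^-$ and $\kappa_m^+$ be the infimum and the supremum of $\kappa$ on products of cells of the $m$-th partition. Then $\kappa_m^-\uparrow\kappa$ a.e., and $\kappa_m^+\downarrow\kappa$ a.e. Write $G=G^{\cal V}(n,\kappa)$.

\subsubsection{The lower bound.}\label{emb}

Let $\Gamma'$ be the Poisson graph with parameter $(1-1/m)n$ and kernel $\kappa_m'=(1-1/m)\kappa_m^-$. Its edge probabilities are $\min\{\kappa_m^-/n,1\}$. With probability tending to one, each cell $A$ contains at least $(1-1/(2m))n\mu(A)$ vertices of $G$. Given this, outside an event of probability $O(e^{-cn})$ with $c=c(m)>0$, no cell contains more vertices of $\Gamma'$ than of $G$. We can then couple the graphs so that $\Gamma'\subseteq G$.

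By Corollary \ref{cont}(b), $r_{\kappa_m'}\downarrow r_\kappa$. So Theorem \ref{A} for $\Gamma'$ proves (i).

\subsubsection{The upper bound.}

Condition on the types, and suppose that $1<z<r_n$. The component of a vertex $i$ is dominated by the branching process in which a particle $i$ has, independently for each $l\ne i$, one child $l$ with probability $p(x_i,x_l)$. Since $1+p(g-1)\le e^{p(g-1)}$, induction on the generations bounds the generating function of its progeny by that of the Poisson process which defines $r_n$. By (\ref{apriori}),
\[\PP\{C_1\ge k\mid x_1,\dots,x_n\}\le e^2nz^{1-k}.\]
Together with (i), this proves the first assertion of (ii).

We now prove (iii). By (\ref{min}), $r_n\ge z$ as soon as some function $g\ge1$, finite at all the $x_i$, satisfies
\begin{equation}\label{sup}
z\exp\Big\{\frac1n\sum_{l=1}^n\kappa(x_i,x_l)(g(x_l)-1)\Big\}\le g(x_i)\quad\mbox{for all }i .
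\end{equation}

Assume (T1), and fix $0<\gamma<1$. Choose $1+\eps=r^{(1-\gamma)/2}$ and $q=(r-1)(1-\gamma)/2$. Since $h\ge re^{(r-1)\lambda}$, we have
\[(1+\eps e^{q\lambda})(h^\gamma-1)\le h^{(1-\gamma)/2}(h^\gamma-1)\le\gamma(h-1).\]
The last step is $\sinh\gamma u\le\gamma\sinh u$, with $h=e^{2u}$. On the event in (T1), the exponent in (\ref{sup}) for $g=h^\gamma$ is therefore at most $\gamma T[h-1](x_i)$. So (\ref{sup}) holds with $z=r^\gamma$. Let $\gamma\uparrow1$.

Assume instead that $\kappa\le M$. Then $h\le re^{MH(r)}$. Let $T_m$ be the operator of $\kappa_m^+$, and put $g=re^{T_m[h-1]}\ge h$. This function is constant on cells, and $\delta_m=M\int(g-h)\,d\mu\to0$ by bounded convergence. There are finitely many cells, so uniformly in $i$ the exponent in (\ref{sup}) is at most
\[T_m[g-1](x_i)+o_P(1)\le T_m[h-1](x_i)+\delta_m+o_P(1).\]
Hence (\ref{sup}) holds, with probability tending to one, for each fixed $z<re^{-\delta_m}$. Let $m\to\infty$.

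\subsubsection{The limit law.}

By passing to almost surely convergent subsequences and conditioning, we may assume that the types are deterministic. Then the frequencies of all cells converge, $\liminf r_n\ge r$, and $\max_{i\ne l}p(x_i,x_l)\to0$.

Put $w_{il}=-\log(1-p(x_i,x_l))$ for $i\ne l$, and $w_{ii}=0$. We use the branching process of the kernel $nw_{il}$ on $\{1,\dots,n\}$ with the uniform measure. Let $\hat r$ be its value of $r$; from now on $\lambda$, $h_z$, $H$, $T$ and $W$ refer to this process. Since $w\le(1+o(1))p$, Corollary \ref{cont}(c) gives $\liminf\hat r\ge r$. Let $o$ be a uniform vertex of $G$, and put
\[\nu(C)=\PP\{C\mbox{ is a component of }G\},\qquad D(C)=\sum_{i,l\in C}w_{il}.\]
Define $Z_k$, $Y_k$, $m_j$ and $\Lambda_k$ as before. We check that Lemma \ref{prop} holds with $\hat r$ in place of $r$.

For (a), when $v$ is processed, give it $Po(w_{vl})$ children of type $l$ for each $l$. An undiscovered vertex $l$ is joined to $v$ if there is such a child, and is identified with one of them. All other children are extra and start independent branching processes. Given ${\cal T}$, the number of extra children whose type was already discovered is Poisson, with a mean $D'$. Each pair of vertices of $C_o$ contributes to $D'$ when the later of the two is processed, so $D'\ge D(C_o)/2$. The conditional probability of no extra children is
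\[e^{-D'}\prod_{vl\in{\cal T}}\frac{w_{vl}e^{-w_{vl}}}{1-e^{-w_{vl}}}\ge\exp\Big(-D'-\sum_{vl\in{\cal T}}w_{vl}\Big)\ge e^{-D(C_o)} .\]
Part (a) follows as before.

For (b), let $C'$ arise from $C$ by joining a vertex $v\notin C$ to a non-empty set $A\subseteq C$. Put $d=d(C',v)=\sum_{i\in C}w_{iv}$ and
\[\theta_C(C',v)=e^{-\lambda(v)+d}\prod_{i\in A}(e^{w_{iv}}-1).\]
Then $\nu(C')=\nu(C)\theta_C(C',v)$, which gives (\ref{b1}). For fixed $v$, the sum over the sets with $|A|=1$ is at least $de^{-\lambda(v)}$. The sum over all $A$ is $e^{-\lambda(v)+d}(e^d-1)\le e^{2d}de^{-\lambda(v)}$. Moreover,
\[W(C)/\hat r-D(C)\le\sum_{v\notin C}de^{-\lambda(v)}\le W(C)/\hat r,\qquad\sum_{v\in C'}d(C',v)=D(C').\]
This gives (\ref{b2}) and (\ref{b3}). In particular (\ref{up}) holds with $\hat r$.

Let $k\to\infty$ with $k=O(\log n)$. The coupling of Section \ref{emb} gives $\EE Y_k(G)\ge\EE Y_k(\Gamma')-o(1)$. Apply Lemma \ref{rate} to $\Gamma'$ and let $m\to\infty$. We get $\EE Y_k(G)\ge nr^{-k+o(k)}$. Together with (\ref{up}) and (\ref{YL}), this shows that $\hat r\to r$ and $\Lambda_k=nr^{-k+o(k)}$. The proof of Lemma \ref{ratio} used only Lemmas \ref{prop} and \ref{leaf}, and its constants are uniform. So $\Lambda_{k+1}/\Lambda_k\to1/r$.

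It remains to replace Lemma \ref{poi}. Let $\pi_i$ be the probability that $i$ lies in a component of size at least $k$. Given that $C$ is a component, the rest of the graph is distributed as $G-C$. Also $\PP\{Z_k(G-C)\ne Z_k(G)\}\le\sum_{i\in C}\pi_i$. So the right side of (\ref{stein}) is at most $2\sum_i\pi_i^2$.

Take $z=(1+\hat r)/2$. By convexity in $z$, $h_z-1\le(h_{\hat r}-1)/2$. Then (\ref{min}) gives $h_z^2\le z^2h_{\hat r}/\hat r$, and by (\ref{apriori})
\[\sum_i\pi_i^2\le z^{-2k}\sum_ih_z(i)^2\le e^2nz^{2-2k}.\]
Since $z^2\to(1+r)^2/4>r$, this tends to zero for $k\sim\log_rn$. The first paragraph of Section \ref{end} now applies to $G$ and completes the proof. \hfill$\Box$

\end{document}
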